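\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\def\demo{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\pp{{\mathbb P}}
\def\ff{{\bf f}}

\begin{document}

\begin{center}
{\bf\LARGE Inverse degrees of Cremona maps:\\[5pt] the monomial case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given a Cremona transformation of $\pp^n$ defined by monomials of
degree $d\geq 3$, we study the degree $d'$ of its inverse. Set
$q=d-1$. Johnson found maps with $d'=q^{n-1}+q^{n-2}+\cdots+q+1$ and
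conjectured that no larger value occurs, which is known to be true
for $n\leq 3$. We disprove the conjecture in every dimension $n\geq
4$. In its place we prove that
$d'\leq q^{n-1}+2q^{n-2}+\cdots+2q+1$ for all $n\geq 4$ and $d\geq
3$, and that the coefficient $2$ of $q^{n-2}$ cannot be lowered in
any of these dimensions. The method is to identify two variables and
then pass, by convexity, from arbitrary monomials to a weighted graph
with loops, where the relevant relation is carried by a bow tie.
\end{abstract}

\section{Introduction}

Let $k$ be a field. A set $\ff=\{f_0,\ldots,f_n\}\subset
k[x_0,\ldots,x_n]$ of forms of degree $d$ with no common factor
defines a rational map of $\pp^n$ to itself. When this map is
birational it is called a Cremona transformation, and its inverse is
given by forms of some degree $d'$. In the plane $d'=d$. In general
one has the classical inequality $d'\leq d^{\,n-1}$ (see \cite{BCW}),
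which is sharp.

\smallskip

When the forms are monomials, the inverse is again monomial, and
birationality is a property of the matrix of exponents
\cite{GP,SV,SV2}. The quadratic case amounts to graph theory and was
worked out by Costa and Simis \cite{CS}. For $d\geq 3$, Johnson
\cite{J} observed that the inverse of the map defined by
\begin{equation}\label{johnson}
x_0^d,\quad x_0^{d-1}x_1,\quad x_1^{d-1}x_2,\quad\ldots,\quad
x_{n-1}^{d-1}x_n
\end{equation}
has degree
$$J_n=1+q+\cdots+q^{n-1},\qquad q=d-1.$$
His computations for small $n$ and $d$ led him to suggest that this
is the largest possible value. Debarre and Lass \cite{DL} took up the
problem. They proved that the base locus of a monomial Cremona map
has dimension at least $(n-2)/2$ and deduced a slight improvement of
the classical inequality. Fassarella and Medeiros \cite{FM} proved
Johnson's bound for $n=3$. As far as we know, it has remained open
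for every $n\geq 4$.

\smallskip

In this work we show that Johnson's conjecture is false for every
$n\geq 4$ (Theorem~\ref{family}). There is a counterexample of degree
$65$ in $\pp^4$ that can be checked by hand (Example~\ref{ex65}).

\smallskip

We also show how far the conjecture can fail. For all $n\geq 4$ and
$d\geq 3$ we prove that
$$d'\leq q^{n-1}+2q^{n-2}+\cdots+2q+1=\frac{d}{d-1}\,(J_n-1)$$
(Theorem~\ref{upper}). Thus, for fixed $d$, the maximal inverse
degree grows with $n$ like $(d-1)^n$. For fixed $n$, our examples
match the first two terms of this bound asymptotically along an
infinite sequence of degrees (Corollary~\ref{growth}).

\smallskip

The starting point is the work of Bermejo, Gimenez and Simis
\cite{BGS}. They view a set of quadratic monomials as a graph with
loops and show that the syzygies of its differentials are generated
by those carried by even cycles and bow ties. They also study
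{\it pinching}, the identification of two variables, which goes back
to \cite{SV}. In the fine grading, a differential syzygy is a linear
relation among exponent vectors. Now, pinching a Cremona set leaves
$n+1$ monomials in $n$ variables, hence exactly one such relation up
to scalars. We shall see that its degree is at most $d'$, and is
close to $d'$ when $d'$ is large.

\smallskip

The dictionary of \cite{BGS} is confined to degree $2$. To use it in
degree $d$, we observe that the degree of the relation is convex in
each exponent vector. This lets us replace the monomials, one at a
time, by loops $x_a^d$ and weighted edges $x_a^{d-1}x_b$, until what
remains is a tree with two loops. The relation then lies on a looped
bow tie and can be written down. Johnson's map gives the bow tie
whose edges all point the same way. That bow tie is not the extremal
one, and this is what suggests the counterexamples.

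\smallskip

Two further ingredients have earlier sources. Moving the vertices of
a polytope one at a time by convexity is in the spirit of Rogers and
Shephard \cite{RS}. Hyperforests and their reduction to forests come
from Lov\'asz \cite{Lo} (see also \cite{FKK}). We prove the version
that we need.

\section{Statement of the problem}

Throughout, $d\geq 3$ and $q=d-1$. We write
$J_m=1+q+\cdots+q^{m-1}$, with $J_0=0$. The unit vectors are denoted
by $e_i$, and $|v|$ is the sum of the coordinates of a vector $v$.

Let $\ff=\{f_0,\ldots,f_n\}$ be monomials of degree $d$ with no
common factor. The {\it log-matrix\/} $M$ of $\ff$ has the exponent
vector of $f_j$ as its $j$th column. Its columns lie in the lattice
$$\Lambda_{n+1}=\{v\in{\mathbb Z}^{n+1}\,:\, d \mbox{ divides } |v|\},$$
which has index $d$ in ${\mathbb Z}^{n+1}$. We call $\ff$ a {\it
Cremona set\/} if it defines a birational map. The following
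criterion is well known \cite{GP,SV,SV2}.

\begin{Proposition}\label{criterion}
The set $\ff$ is a Cremona set if and only if $|\det M|=d$, that is,
if and only if the columns of $M$ generate $\Lambda_{n+1}$. In this
case the inverse map is defined by monomials $f'_0,\ldots,f'_n$ with
no common factor, whose exponent vectors $w_0,\ldots,w_n$ satisfy
$$M(w_y-w_z)=e_y-e_z\qquad (0\leq y,z\leq n).$$
\end{Proposition}

Indeed, $\ff$ induces an endomorphism of the torus of $\pp^n$. On the
character lattice $\{v:|v|=0\}$ it acts by $M$, with determinant
$(\det M)/d$. In particular the field plays no role.

We write $w_{ji}$ for the $j$th coordinate of $w_i$. The matrix
$(w_{ji})$ is nonnegative, its columns have sum $d'$, and each of its
rows contains a zero.

\begin{Definition}\rm
We denote by $D_n(d)$ the largest inverse degree $d'$ of a Cremona
set of monomials of degree $d$ in $n+1$ variables.
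\end{Definition}

\begin{Conjecture}[{Johnson \cite{J}; see also \cite{DL,FM}}]\label{conj}
$D_n(d)=J_n$.
\end{Conjecture}

Given a matrix $B$, let $B^{j}$ and $B^{jl}$ be the matrices obtained
by deleting the indicated columns. Let $B_{yz}$ and $B_{yzi}$ be
those obtained by replacing the indicated rows by their sum. Thus
$M_{yz}$ is the log-matrix of $\ff$ after pinching $x_y$ and $x_z$.
For a real matrix $B$ of size $n\times(n+1)$, set
$$\rho(B)=\frac{1}{2d}\sum_{j}|\det B^{j}|.$$
The next lemma relates the inverse map to these pinched matrices.

\begin{Lemma}\label{cramer}
Let $\ff$ be a Cremona set, let $y,z,i$ be distinct, and let $j\neq
l$. Then:
\begin{enumerate}
\item[{\rm (1)}] $|w_{jz}-w_{jy}|=|\det M_{yz}^{j}|/d$.
\item[{\rm (2)}] $\displaystyle
\left|\det\begin{pmatrix} w_{lz}-w_{ly}& w_{li}-w_{ly}\\
w_{jz}-w_{jy}& w_{ji}-w_{jy}\end{pmatrix}\right|=|\det
M_{yzi}^{jl}|/d$.
\item[{\rm (3)}] $d'=\rho(M_{yz})+\sum_j\min(w_{jy},w_{jz})$. Moreover,
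$\rho(M_{yz})$ is the sum of the positive coordinates of $w_y-w_z$,
and also of those of $w_z-w_y$.
\end{enumerate}
\end{Lemma}

\demo For (2), let $M'$ arise from $M$ by replacing columns $l$ and
$j$ by $e_z-e_y$ and $e_i-e_y$. Then $M^{-1}M'$ is the identity
matrix with these two columns replaced by $w_z-w_y$ and $w_i-w_y$.
So the left side of (2) is $|\det M'|/d$. Adding rows $z$ and $i$ of
$M'$ to row $y$ turns the two new columns into $e_z$ and $e_i$.
Expanding along them gives $|\det M'|=|\det M^{jl}_{yzi}|$.

The same argument with one column proves (1). By (1), we have
$2\rho(M_{yz})=\sum_j|w_{jy}-w_{jz}|$. This gives (3), because
$|w_y|=|w_z|=d'$. \qed

\section{Weighted graphs with loops}

In this section we replace log-matrices by matrices of graphs, and
then estimate the determinants of the latter.

\subsection{Hyperforests}

Let $B$ be a nonnegative integer matrix whose columns have sum $d$.
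We refer to its row indices as {\it vertices}.

\begin{Definition}\rm
A set of columns of $B$ is a {\it hyperforest\/} if every nonempty
set $Y$ of vertices contains the supports of at most $|Y|-1$ of these
columns.
\end{Definition}

Birationality enters the argument through the following observation.

\begin{Lemma}\label{modp}
If $B$ has $m$ rows and its columns generate $\Lambda_m$, then some
$m-1$ of them form a hyperforest.
\end{Lemma}

\demo Let $\ell$ be a prime factor of $d$. The image of $\Lambda_m$
in ${\mathbb F}_\ell^m$ is the hyperplane of vectors with coordinate
sum zero. Choose $m-1$ columns whose images form a basis of it. Those
supported in $Y$ are linearly independent modulo $\ell$ and lie in a
subspace of dimension $|Y|-1$. \qed

\begin{Definition}\rm
An {\it edge\/} is a vector $qe_a+e_b$ with $a\neq b$. It joins the
vertices $a$ and $b$. A {\it loop\/} is a vector $de_a$. A matrix is
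{\it graphic\/} if all its columns are edges or loops.
\end{Definition}

We identify a graphic matrix with the corresponding graph, in which
parallel edges are allowed and loops count as cycles. A set of edges
is a hyperforest exactly when it is a forest. Pinching a graphic
matrix gives a graphic matrix, since an edge whose ends are
identified becomes a loop.

\begin{Proposition}\label{reduction}
Let $B$ be as above and let $F$ be a hyperforest of columns of $B$.
Let $\Phi$ be a real function on real matrices of the size of $B$
which is convex in each column separately. Then there is a graphic
matrix $G$ with $\Phi(G)\geq\Phi(B)$, such that the columns of $G$ in
the positions of $F$ are the edges of a forest and all other columns
are loops.
\end{Proposition}

\demo Each column is a convex combination of loops. So the columns
outside $F$ can be replaced by loops, one at a time, without
decreasing $\Phi$. It remains to show that any $v\in F$ can be
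replaced by an edge so that $\Phi$ does not decrease and $F$ stays a
hyperforest.

Let $\iota(Y)$ be the number of columns in $F\setminus\{v\}$
supported in $Y$. Call a nonempty set $Y$ {\it tight\/} if
$\iota(Y)=|Y|-1$. Every singleton is tight. If two tight sets $Y$ and
$Z$ meet, then
$$\iota(Y\cup Z)\geq\iota(Y)+\iota(Z)-\iota(Y\cap Z)\geq|Y\cup Z|-1,$$
so their union is tight. Hence the maximal tight sets partition the
vertices. Call them {\it blocks}. Any edge joining two different
blocks forms a hyperforest together with $F\setminus\{v\}$.

Since $F$ is a hyperforest, $v$ is not supported in a block. Being
integral, $v$ therefore lies in the polytope
$$\Big\{v'\geq 0\,:\,|v'|=d,\ \ \sum_{a\in K}v'_a\leq q
\mbox{ for every block }K\Big\}.$$
An extreme point of this polytope has at most one positive coordinate
in each block, and at most one coordinate strictly between $0$ and
$q$. Otherwise one could shift mass in both directions between two
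coordinates. As $d=q+1$, every extreme point is thus an edge joining
two different blocks. By convexity, one of them can replace $v$. \qed

\subsection{Cycles and looped bow ties}

We first bound the determinant of a square graphic matrix.

\begin{Lemma}\label{unicyclic}
Let $G$ be a nonsingular graphic matrix of size $m\times m$ with $c$
connected components. Then each component contains exactly one cycle,
and $|\det G|\leq d^{\,c}q^{m-c}$.
\end{Lemma}

\demo The matrix is block diagonal, with one block for each
component, and each block must be square. So each component contains
exactly one cycle, and we may assume that $c=1$.

A leaf corresponds to a row with a single nonzero entry, equal to $1$
or $q$. Expanding along such rows leaves us with the cycle. A loop
has determinant $d$. The determinant of a cycle of length $r\geq 2$
has two terms, of absolute values $q^s$ and $q^{r-s}$ for some $s$.
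Their sum is at most $q^r+1\leq dq^{r-1}$. \qed

Now let $G$ be a tree on $n$ vertices together with two loops. Let
$a_0,\ldots,a_r$ be the path joining the base vertices of the loops,
where $r=0$ is allowed. Following \cite{BGS}, we call this path with
its two loops a {\it looped bow tie}. Write its $j$th edge as
$\alpha_je_{a_{j-1}}+\beta_je_{a_j}$, so that
$\{\alpha_j,\beta_j\}=\{1,q\}$, and set
$$\pi_j=\beta_1\cdots\beta_j\,\alpha_{j+1}\cdots\alpha_r\qquad(0\leq j\leq r).$$

\begin{Lemma}\label{bowtie}
With this notation, $\rho(G)=\theta\,(\pi_0+\cdots+\pi_r)$, where
$\theta$ is a product of $n-1-r$ factors, each equal to $1$ or $q$.
\end{Lemma}

\demo Deleting an edge outside the bow tie leaves a component without
a cycle, so the corresponding minor vanishes. In every other maximal
minor we can expand along leaves until the $n-1-r$ edges outside the
bow tie have been removed. This produces the same factor $\theta$
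each time.

Continuing along the path, we find that deleting the loop at $a_0$ or
at $a_r$ gives a minor of absolute value $\theta d\pi_0$ or $\theta
d\pi_r$, respectively. Deleting the $j$th edge gives
$$\theta d^2\,\beta_1\cdots\beta_{j-1}\,\alpha_{j+1}\cdots\alpha_r
=\theta d\,(\pi_{j-1}+\pi_j),$$
because $\alpha_j+\beta_j=d$. Adding up and dividing by $2d$ proves
the formula. \qed

\begin{Example}\label{twobowties}\rm
Pinch $x_{n-1}$ and $x_n$ in (\ref{johnson}). The result is a looped
bow tie with $r=n-1$ and all $\alpha_j=q$, so $\rho=J_n$. In
particular $D_n(d)\geq J_n$.

Now reverse the first edge, replacing $x_0^qx_1$ by $x_0x_1^q$. Then
$\rho$ increases to $J_n+q^{n-2}-1$. The new set is not a Cremona
set, since its log-matrix has determinant $dq$. Its distinctive
feature is that two of its monomials are close to the same pure
power. In Section~\ref{examples} we construct Cremona sets with this
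feature.
\end{Example}

Set
$$\sigma_n=2^{\lfloor (n-1)/2\rfloor}+2^{\lceil (n-1)/2\rceil}-3.$$

\begin{Proposition}\label{treebound}
If $G$ is a tree on $n$ vertices with two loops, then
$\rho(G)\leq dJ_{n-1}-\sigma_n$.
\end{Proposition}

\demo Write $\pi_0=q^{s}$ and $\pi_r=q^{s'}$, so that $s+s'=r$. Since
$\pi_j/\pi_{j-1}=q^{\pm1}$, we have $\pi_j\leq q^{s+j}$ and
$\pi_j\leq q^{s'+r-j}$. Use the first inequality for $j\leq s'$ and
the second for $j>s'$. This gives
$$\pi_0+\cdots+\pi_r\leq(J_{r+1}-J_s)+(J_r-J_{s'}).$$
Put $\delta=n-1-r$. Since $\theta\leq q^{\delta}$,
Lemma~\ref{bowtie} yields
$$\rho(G)\leq J_n+J_{n-1}-J_{s+\delta}-J_{s'+\delta}.$$
Here $J_n+J_{n-1}=dJ_{n-1}+1$. Moreover $J_m\geq 2^m-1$ for all $m$,
and $(s+\delta)+(s'+\delta)\geq n-1$. By the convexity of $m\mapsto
2^m$, we get $J_{s+\delta}+J_{s'+\delta}\geq\sigma_n+1$. \qed

\section{Combinatorics and the inverse degree}

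In this section $\ff$ is a Cremona set and $n\geq 4$. We bound the
two terms in Lemma~\ref{cramer}~(3) and then combine the estimates.

\subsection{The pinched relation and the common factor}

\begin{Proposition}\label{rhobound}
For all $y\neq z$ one has $\rho(M_{yz})\leq dJ_{n-1}-\sigma_n$.
\end{Proposition}

\demo The columns of $M$ generate $\Lambda_{n+1}$, so those of
$M_{yz}$ generate $\Lambda_n$. By Lemma~\ref{modp}, some $n-1$ of
them form a hyperforest. The function $\rho$ is a sum of absolute
values of minors, hence is convex in each column. By
Proposition~\ref{reduction}, $\rho(M_{yz})\leq\rho(G)$, where $G$
consists of two loops and a forest with $n-1$ edges on $n$ vertices.
Such a forest is a tree, so Proposition~\ref{treebound} applies. \qed

The second term in Lemma~\ref{cramer}~(3) is the degree of
$\gcd(f'_y,f'_z)$. It is small for a suitable choice of $y$ and $z$.

\begin{Lemma}\label{gcd}
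Let $m=w_{lz}$ be the largest entry of the matrix $(w_{ji})$, and
choose $y$ with $w_{ly}=0$. Then, for every $j$,
$$\min(w_{jy},w_{jz})\leq dq^{n-3}/m.$$
\end{Lemma}

\demo We may assume that $w_{jy}$ and $w_{jz}$ are positive, so that
$j\neq l$. Choose $i$ with $w_{ji}=0$. Then $y,z,i$ are distinct.
Since $0\leq w_{li}\leq m$, Lemma~\ref{cramer}~(2) gives
$$|\det M^{jl}_{yzi}|/d=(m-w_{li})\,w_{jy}+w_{li}\,w_{jz}
\geq m\,\min(w_{jy},w_{jz}).$$
It remains to show that $|\det M^{jl}_{yzi}|\leq d^2q^{n-3}$.

The function $B\mapsto|\det B^{jl}_{yzi}|$ is convex in each column
of $B$. By Lemma~\ref{modp} and Proposition~\ref{reduction}, we may
replace $M$ by a tree $G$ on $n+1$ vertices with one loop. The graph
$G^{jl}_{yzi}$ has $n-1$ vertices. Each of its cycles either passes
through the pinched vertex or is the loop of $G$. If its matrix is
nonsingular, then every component contains a cycle, so there are at
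most two components. The inequality now follows from
Lemma~\ref{unicyclic}. \qed

\subsection{The upper bound}

\begin{Theorem}\label{upper}
For all $n\geq 4$ and $d\geq 3$,
$$D_n(d)\leq dJ_{n-1}=q^{n-1}+2q^{n-2}+\cdots+2q+1.$$
\end{Theorem}

\demo Suppose that $d'>dJ_{n-1}$. Choose $m,l,y,z$ as in
Lemma~\ref{gcd} and set $\mu=\max_j\min(w_{jy},w_{jz})$. Since
$w_{ly}=0$, Lemma~\ref{cramer}~(3) gives
\begin{equation}\label{split}
d'\leq\rho(M_{yz})+n\mu .
\end{equation}
Together with Proposition~\ref{rhobound}, this implies
\begin{equation}\label{mubig}
n\mu>\sigma_n .
\end{equation}

On the other hand, $w_y$ has at most $n$ nonzero coordinates, so
$m\geq d'/n>dJ_{n-1}/n$. As $n\geq 4$ and $q\geq 2$, we have
$J_{n-1}\geq q^{n-3}(q+1+1/q)\geq\frac72\,q^{n-3}$. Hence
Lemma~\ref{gcd} gives
\begin{equation}\label{musmall}
\mu<2n/7 .
\end{equation}

If $n=5,6,7$, then $\mu\leq 1$, whereas $\sigma_n=5,9,13$,
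respectively. This contradicts (\ref{mubig}).

If $n\geq 8$, then $2n^2/7\leq\sigma_n$. Indeed, this holds for
$\sigma_8=21$ and $\sigma_9=29$, and it passes from $n$ to $n+2$
because $\sigma_{n+2}=2\sigma_n+3$ and $(n+2)^2\leq 2n^2$. So
(\ref{mubig}) and (\ref{musmall}) are again incompatible.

Finally, let $n=4$. The two inequalities force $\mu=1$, so $m\leq dq$
by Lemma~\ref{gcd}. One of the vectors $\pm(w_y-w_z)$ has at most two
positive coordinates. Hence $\rho(M_{yz})\leq 2m$ by
Lemma~\ref{cramer}~(3). By (\ref{split}),
$$d'\leq 2dq+4\leq d(q^2+q+1)=dJ_3,$$
which is a contradiction. \qed

\section{Maps of large inverse degree}\label{examples}

\subsection{A counterexample in $\pp^4$}

\begin{Example}\label{ex65}\rm
Consider the following monomials of degree $65$:
$$f_0=x_0^{65},\quad f_1=x_0^{4}x_1^{49}x_3^{7}x_4^{5},\quad
f_2=x_1^{62}x_2^{3},\quad f_3=x_2^{64}x_3,\quad
f_4=x_3^{38}x_4^{27}.$$
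The determinant of their log-matrix is
$$65\,\big(49\cdot 3\cdot 27+62\cdot 64\cdot(7\cdot 27-5\cdot 38)\big)
=65\,(3969-3968)=65,$$
so they form a Cremona set. Comparing exponents, one verifies that
$$\frac{x_3}{x_4}=\frac{f_1^{257920}\,f_3^{9555}}
{f_0^{15872}\,f_2^{203840}\,f_4^{47763}}.$$
This identity exhibits the vector $w_3-w_4$. By
Lemma~\ref{cramer}~(3),
$$d'\geq 257920+9555=267475,$$
whereas $J_4=1+64+64^2+64^3=266305$.
\end{Example}

\subsection{Counterexamples in every dimension}

Fix $n\geq 4$ and set
$$p=n-2,\qquad b=2^p-1,\qquad \varphi(X)=X^p+(b-1)X+1.$$
For a positive multiple $\nu$ of $2b$, define successively
$$r=1+2^p\nu,\qquad g=\varphi(r)/2^p,\qquad a=g+r,\qquad d=a^{p-1}+b,$$
$$t=\frac{\varphi(a)}{bg},\qquad h=1+\nu\,(1+a+\cdots+a^{p-2}),\qquad
c=\frac{bth+1}{d}.$$
As before, $q=d-1$. Since $\varphi(a)=1+aq$, we have
\begin{equation}\label{two}
bgt=1+aq,\qquad cd-bth=1 .
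\end{equation}

\begin{Lemma}\label{integers}
The numbers just defined are positive integers. They satisfy
$$g>r\nu,\qquad t<d,\qquad c\leq bh,\qquad
(b+1)h+g\,(1+a+\cdots+a^{p-2})=d.$$
\end{Lemma}

\demo Modulo $2^p\nu$ we have $\varphi(r)\equiv\varphi(1)=2^p$. Thus
$g$ is an integer and $g\equiv 1\pmod{\nu}$. In particular $g$ is odd
and prime to $b$, and $a\equiv 2\pmod b$. It follows that
$\varphi(a)\equiv 2^p-1\equiv 0\pmod b$. Also
$\varphi(a)\equiv\varphi(r)\equiv 0\pmod g$. Hence $t$ is an integer.

Next, $a-1=g+2^p\nu$ is odd and $d\equiv 2^p\pmod{a-1}$. So $d$ is
prime to $a-1$. We have
$$(a-1)h=a-1+\nu\,(d-2^p)=g+\nu d.$$
Using $bgt=1+aq$, we get
$$(a-1)(bth+1)=1+aq+bt\nu d+a-1=d\,(a+bt\nu).$$
Hence $c$ is an integer.

As for the inequalities, $g>r^2/2^p>r\nu$. So $a<2g<bg$, and
$bgt=1+aq<ad<bgd$. This gives $t<d$, and therefore $cd=bth+1\leq
bhd$. Finally, with $S=1+a+\cdots+a^{p-2}$,
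$$(b+1)h+gS=2^p+(2^p\nu+g)S=2^p+(a-1)S=d.$$
\qed

Set $k_{n-2}=b$, $k_n=t$, and $k_j=1$ for the remaining indices $j$
with $2\leq j\leq n$. Let $\ff$ consist of the monomials
\begin{align*}
f_0&=x_0^d,\\
f_1&=x_0^{h}\,\big(x_1\,x_2^{a}\cdots x_{p-1}^{a^{p-2}}\big)^{g}\,
x_{n-1}^{bh-c}\,x_n^{c},\\
f_j&=x_{j-1}^{d-k_j}\,x_j^{k_j}\qquad(2\leq j\leq n).
\end{align*}
For $p=2$, the product in parentheses is just $x_1$. By
Lemma~\ref{integers}, these are monomials of degree $d$. They have no
common factor, since $f_0$ and $f_n$ are coprime. The same formulas
with $n=4$ and $\nu=3$ give Example~\ref{ex65}.

\begin{Theorem}\label{family}
For every $n\geq 4$ and every positive multiple $\nu$ of $2b$, the
set $\ff$ is a Cremona set, and its inverse degree satisfies
$$d'>q^{n-1}+\Big(2-\frac{b}{\nu}-\frac{b}{\nu^2}\Big)\,q^{n-2}>J_n .$$
In particular, for every $n\geq 4$, Conjecture~{\rm\ref{conj}} fails
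for infinitely many $d$.
\end{Theorem}

\demo Let $N$ be obtained from $M$ by deleting row $0$ and column
$0$, so that $\det M=d\det N$. We expand $\det N$ along the column of
$f_1$. The remaining columns form a bidiagonal matrix, so the minor
complementary to the entry in row $i$ is
$$\prod_{2\leq j\leq i}(d-k_j)\ \prod_{i<j\leq n}k_j .$$
This equals $q^{i-1}bt$ for $i\leq p-1$. Since $d-b=a^{p-1}$, it
equals $(aq)^{p-1}t$ for $i=n-1$ and $(aq)^{p-1}(d-t)$ for $i=n$. The
entry in row $p$ is zero. By (\ref{two}),
\begin{align*}
\det N&=bgt\sum_{i=1}^{p-1}(-aq)^{i-1}
+(-1)^p(aq)^{p-1}\big(t(bh-c)-(d-t)c\big)\\
&=\big(1-(-aq)^{p-1}\big)+(-aq)^{p-1}=1 .
\end{align*}
Thus $\ff$ is a Cremona set.

Let $u=w_{n-1}-w_n$, so that $Mu=e_{n-1}-e_n$. Pinching $x_{n-1}$ and
$x_n$ and deleting the column of $f_1$ leaves a triangular matrix.
Its diagonal entries are $d,\,d-k_2,\ldots,d-k_{n-1},\,d$. By
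Lemma~\ref{cramer}~(1),
$$|u_1|=d\,(d-b)\,q^{n-3}.$$
The last two rows of $Mu=e_{n-1}-e_n$ read
$$(bh-c)u_1+u_{n-1}+(d-t)u_n=1,\qquad cu_1+tu_n=-1 .$$
Eliminating $u_n$ and using (\ref{two}), we get $tu_{n-1}=u_1+d$. As
$|u_1|>d$, the coordinates $u_1$ and $u_{n-1}$ have the same sign.
Lemma~\ref{cramer}~(3) then gives
$$d'\geq|u_1|+|u_{n-1}|\geq|u_1|+\frac{|u_1|-d}{t}.$$

Put $\varepsilon=br/a$. Since $a>g>r\nu$, we have
$\varepsilon<b/\nu$. Moreover,
$$\frac1t=\frac{bg}{1+aq}>\frac{bg}{ad}=\frac{b-\varepsilon}{d}.$$
Consequently,
\begin{align*}
d'&>(d-b)(d+b-\varepsilon)\,q^{n-3}-b\\
&\geq\big(q^2+(2-\varepsilon)q+1-b^2\big)\,q^{n-3}-b\\
&\geq q^{n-1}+\big(2-\varepsilon-b^2/q\big)\,q^{n-2},
\end{align*}
where the last step uses $q^{n-3}\geq b$. Since $q>g>r\nu>b\nu^2$, we
have $b^2/q<b/\nu^2$. This proves the first inequality of the
theorem.

For the second, note that $\nu\geq 2b\geq 6$, so the coefficient of
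$q^{n-2}$ is at least $17/12$. On the other hand, $q>4$, so
$$J_n-q^{n-1}<\frac{q}{q-1}\,q^{n-2}<\frac43\,q^{n-2}.$$
Finally, $d$ tends to infinity with $\nu$. \qed

\subsection{The order of growth}

Putting the two theorems together, we obtain the following
description of $D_n(d)$.

\begin{Corollary}\label{growth}
Let $n\geq 4$ and $d\geq 3$.
\begin{enumerate}
\item[{\rm (1)}] $J_n\leq D_n(d)<\dfrac{d}{d-1}\,J_n$. In particular,
for fixed $d$, $\displaystyle\lim_{n\to\infty}D_n(d)^{1/n}=d-1$.
\item[{\rm (2)}] For fixed $n$,
$$\limsup_{d\to\infty}\ \frac{D_n(d)-(d-1)^{n-1}}{(d-1)^{n-2}}=2 .$$
\end{enumerate}
\end{Corollary}

\demo Part (1) follows from Example~\ref{twobowties} and
Theorem~\ref{upper}, since $qJ_{n-1}=J_n-1$. In (2),
Theorem~\ref{upper} gives the inequality $\leq$. The reverse
inequality follows by letting $\nu$ tend to infinity in
Theorem~\ref{family}. \qed

For $n=3$, the upper limit in (2) equals $1$ by \cite{FM}. So the
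behavior changes exactly in dimension $4$.

We have not determined $D_n(d)$ for individual values of $d$. The
degrees in Theorem~\ref{family} satisfy special congruences, and our
examples say nothing about small degrees. This leaves the following
question.

\begin{Question}\rm
Is $D_n(3)=2^n-1$ for every $n$? For fixed $n\geq 4$, does the
equality $D_n(d)=J_n$ hold for infinitely many $d$?
\end{Question}

\end{document}
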